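\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\TwoSAT}{\mathsf{TwoSAT}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Wv}{\overrightarrow{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Inhomogeneous random 2-SAT via depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hladk\'y and Savick\'y showed that the satisfiability of a random 2-CNF formula generated from a kernel $W$ is decided by a spectral radius $\rho^*(W)$. We give a short, self-contained proof of their theorem. When $\rho^*(W)>1$, depth-first search finds a chain of implications of linear length, and two paths of bounded length turn it into a contradiction. No second moment computation and no Perron--Frobenius theory is needed.

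The proof also gives two improvements that they anticipated. Above the threshold, the probability of satisfiability is exponentially small. Below it, the assumption $W\in L^3$ can be weakened to $W\in L^2$, and the exponent $2$ is optimal.
\end{abstract}

\section{Introduction}

A random 2-SAT formula on $n$ variables contains each clause on two distinct variables independently with probability $\alpha/(2n)$. By a theorem of Chv\'atal and Reed~\cite{CR} and of Goerdt~\cite{Go}, it is asymptotically almost surely (a.a.s.) satisfiable if $\alpha<1$, and a.a.s.\ unsatisfiable if $\alpha>1$. Bollob\'as, Borgs, Chayes, Kim and Wilson~\cite{BBCKW} described this transition in detail.

The threshold survives when the clauses are not equally likely. Mossel and Sen~\cite{MS} let the probability of a clause depend on the signs of its literals, and found that the largest eigenvalue of a $2\times2$ matrix takes over the role of $\alpha$. Hladk\'y and Savick\'y~\cite{HS} went much further, giving the variables random types as in the random graphs of Bollob\'as, Janson and Riordan~\cite{BJR}. Their proof combines a second moment computation with a spectral theory developed in a companion paper~\cite{HS2}. Here we derive their theorem from textbook facts alone.

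\subsection{The model $\TwoSAT(n,W)$}

Let $\lambda$ be a Borel probability measure on a Polish space $\Lambda$. Put $\K=\Lambda\times\{+,-\}$, and let $\kappa$ be the product of $\lambda$ and the uniform measure on the signs. Reversing the sign is a measure-preserving involution $\neg$ of $\K$. All sets and functions below are Borel, and all integrals are with respect to $\kappa$ or its powers. A \emph{kernel} is an integrable function $\K^2\to[0,\infty)$.

Given a symmetric kernel $W$, the formula $\TwoSAT(n,W)$ on variables $v_1,\dots,v_n$ is generated as follows. Draw independent points $x_1,\dots,x_n$ from $\lambda$, and give $v_i$ the \emph{type} $(x_i,+)$ and $\neg v_i$ the type $(x_i,-)$. Then include each clause $\{l,l'\}$ on two distinct variables independently with probability
\[
\min\{1,W(l,l')/(2n)\}.
\]
Here and below, a literal used as the argument of a function stands for its type.

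\subsection{The statement of the result}

The following notions come from~\cite{HS}.

\begin{defi}[implication kernel, restriction]
Put $\Wv(x,y)=W(\neg x,y)$. For a kernel $\Gamma$ and a set $X\subseteq\K$, put $\Gamma[X]=\Gamma\cdot\one_{X\times X}$.
\end{defi}

The symmetry of $W$ becomes
\begin{equation}\label{eq:skew}
\Wv(x,y)=\Wv(\neg y,\neg x).
\end{equation}

\begin{defi}[strong component, contradictory component]
A set $X\subseteq\K$ of positive measure is \emph{strongly connected} if $\int_{A\times B}\Wv>0$ whenever $X=A\sqcup B$ and $\kappa(A),\kappa(B)>0$. It is a \emph{strong component} if, in addition, no strongly connected set $Y$ has both $\kappa(Y\cap X)>0$ and $\kappa(Y\setminus X)>0$. A strong component $X$ is \emph{contradictory} if $\kappa(X\cap\neg X)>0$.
\end{defi}

Up to nullsets, two strong components are equal or disjoint, so there are countably many. If $X$ is contradictory, then $\neg X$ is strongly connected by~\eqref{eq:skew}, and the maximality of $X$ gives $\neg X=X$ up to a nullset. We may therefore represent the contradictory components by pairwise disjoint sets $X_i$, $i\in I^*$, with $X_i=\neg X_i$.

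A kernel $\Gamma$ acts on functions by $T_\Gamma f(x)=\int\Gamma(x,y)f(y)\,dy$. If $T_\Gamma$ is bounded on the complex space $L^p(\K)$, we write $\rho_p(\Gamma)$ for its spectral radius.\footnote{In~\cite{HS} the integration is over the first coordinate. For $\Wv$ and $\Wv[X_i]$ this makes no difference: by~\eqref{eq:skew}, the isometry $f\mapsto f\circ\neg$ conjugates one operator to the other.}

\begin{defi}[critical parameter]
If $T_{\Wv}$ is bounded on $L^p(\K)$, put $\rho_p^*(W)=\sup_{i\in I^*}\rho_p(\Wv[X_i])$, where $\sup\emptyset=0$.
\end{defi}

\begin{thm}\label{thm:main}
Let $W$ be a symmetric kernel.
\begin{enumerate}[label=(\roman*)]
\item\label{sat} If $W\in L^p(\K^2)$ and $\rho_p^*(W)<1$ for some $p\in[2,\infty)$, then $\TwoSAT(n,W)$ is a.a.s.\ satisfiable.
\item\label{unsat} If $T_{\Wv}$ is compact on $L^p(\K)$ and $\rho_p^*(W)>1$ for some $p\in[1,\infty)$, then $\TwoSAT(n,W)$ is satisfiable with probability $e^{-\Omega(n)}$.
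\end{enumerate}
\end{thm}

\begin{rem}
The main theorem of~\cite{HS} (Theorem~1.9 there) is the case $p=3$ of~\ref{sat}, together with~\ref{unsat} with $o(1)$ in place of $e^{-\Omega(n)}$. The case $p=2$ of~\ref{sat} is conjectured in Remark~1.10 of that paper. The exponential bound is conjectured, for bounded $W$, in its Section~7.2.
\end{rem}

\section{2-SAT and the implication digraph}

The vertices of the \emph{implication digraph} $\D(\phi)$ of a 2-CNF formula $\phi$ are the literals. The arc $l\to l'$ is present when $\{\neg l,l'\}$ is a clause of $\phi$. Thus each clause gives two arcs, $l\to l'$ and $\neg l'\to\neg l$. Under a satisfying assignment, everything reachable from a true literal is true. A formula is unsatisfiable if and only if its digraph has a \emph{contradictory closed walk}, that is, one through some literal and its negation~\cite{APT}.

We use a variant of the bicycles of~\cite{CR}. Let $a\ge2$ and $j\ge0$. Let $u_1,\dots,u_{a+j}$ be literals on distinct variables, and let $w$ be a literal on one of the first $a+j-1$ of these variables. A \emph{bicycle} consists of
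\[
\text{a \emph{loop}}\quad \neg u_a\to u_1\to\dots\to u_a
\qquad\text{and a \emph{tail}}\quad u_a\to\dots\to u_{a+j}\to w.
\]
Its arcs come from the clauses $\{u_a,u_1\}$, $\{\neg u_i,u_{i+1}\}$ for $i<a+j$, and $\{\neg u_{a+j},w\}$, which are all distinct.

\begin{prop}\label{prop:bicycle}
If $\phi$ is unsatisfiable, then $\D(\phi)$ contains a bicycle.
\end{prop}
\begin{proof}
We argue as in~\cite{MS}. Let $H$ be the digraph formed by a contradictory closed walk. Let $\neg u_a\to u_1\to\dots\to u_a$ be shortest among all walks in $H$ that lead from a literal to its negation. By minimality, $u_1,\dots,u_a$ are on distinct variables. Since arcs join distinct variables, $a\ge2$. Every vertex of $H$ has an outgoing arc, so we can walk on from $u_a$ until a variable repeats. This gives the tail.
\end{proof}

\subsection{A symmetric version of the model}

Exchanging a variable with its negation does not affect satisfiability. Following~\cite{HS}, we do this for each variable independently with probability $1/2$. So from now on the types of $v_1,\dots,v_n$ are independent with law $\kappa$, and the type of $\neg v_i$ is the negation of the type of $v_i$. In particular, any literals on distinct variables have independent types with law $\kappa$. Given the types, an arc $l\to l'$ between distinct variables has probability $\min\{1,\Wv(l,l')/(2n)\}$.

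\subsection{Basic idea of the proof}

Suppose that $\D(\phi)$ contains a path $l_1\to\dots\to l_{2s}$. A satisfying assignment makes the whole first half false or the whole second half true. So instead of $2^n$ assignments we only have to exclude two sets $A$ of true literals, and a path from $A$ to $\neg A$ excludes $A$.

This separates the two hypotheses of part~\ref{unsat}. The spectral radius is used only to find a path with $s=\Omega(n)$, and we need not know how the types along it are distributed within the component. Strong connectivity is used only to join two sets of linear size, which takes a bounded number of steps. Hence we never need the asymptotics of high powers of the kernel.

Part~\ref{sat} is a first moment argument. The expected number of loops is bounded, and each loop is unlikely to have a tail.

\subsection{Comparison to previous work}

In~\cite{HS}, unsatisfiability is proved by counting `snakes' of logarithmic length. The first moment rests on a continuity theorem for the spectral radius, the Kre\u{\i}n--Rutman theorem, and the periodic decomposition and pointwise asymptotics of kernel powers from~\cite{HS2}. The second moment requires a classification of the ways in which two snakes overlap. We use none of these steps. For satisfiability we count bicycles, as do~\cite{CR,MS,HS}. Treating the loop and the tail separately removes the case analysis and the $L^3$ estimates of~\cite{HS}.

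Our long path is found by a weighted version of the depth-first search argument of Krivelevich and Sudakov~\cite{KS}, who also note that it gives exponential bounds and that sprinkling closes the path to a cycle. Joining large sets by short sprinkled paths is a standard step in the study of giant components; see~\cite{BJR}. Exploration processes were applied to random 2-SAT by Verhoeven~\cite{Ve} and by Mossel and Sen~\cite{MS}, whose model is the case $|\Lambda|=1$. They explore repeatedly from a literal and its negation and compare with a branching process. Finally, Lemma~\ref{lem:order} is a substitute for the results on strong components in~\cite{HS2}. Its underlying idea, that components are atoms of the family of invariant sets, is known from the theory of positive operators; see~\cite{DLZ}.

\section{Preliminaries}

\subsection{Standard tools}

Powers of a kernel are given by $\Gamma^1=\Gamma$ and $\Gamma^{k+1}(x,y)=\int\Gamma(x,z)\Gamma^k(z,y)\,dz$. We write $t^+=\max\{t,0\}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $e^{-\Omega(n)}$. We use three facts from functional analysis~\cite{Co} and the bounded differences inequality~\cite{Mc}.

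\begin{enumerate}[label=(F\arabic*)]
\item\label{Gelfand} The spectral radius of a bounded operator $T$ equals $\lim_k\|T^k\|^{1/k}$.
\item\label{Riesz} A compact operator with spectral radius $\rho>0$ has an eigenvalue of modulus $\rho$.
\item\label{HSch} If $\Gamma\in L^2(\K^2)$, then $T_\Gamma$ is compact on $L^2(\K)$ and has norm at most $\|\Gamma\|_2$.
\item\label{McD} Let $Z$ be a function of at most $n$ independent random elements, such that changing one of them changes $Z$ by at most $C/n$. Then $\Prob[|Z-\E Z|\ge t]\le2\exp(-2t^2n/C^2)$ for all $t>0$.
\end{enumerate}

We also use the inequality
\begin{equation}\label{eq:exp}
1-e^{-t}\ge \frac{t}{1+t}\qquad(t\ge0).
\end{equation}

\subsection{Strong components}

The first lemma provides a topological ordering of the types.

\begin{lem}\label{lem:order}
There is a function $\pi:\K\to\mathbb R$ such that the following hold for almost every pair $(x,y)$. If $\Wv(x,y)>0$, then $\pi(x)\le\pi(y)$. If $\pi(x)=\pi(y)$, then the level set of $\pi$ containing $x$ is a strong component.
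\end{lem}
\begin{proof}
Call $A\subseteq\K$ \emph{invariant} if $\int_{A\times(\K\setminus A)}\Wv=0$. Say that $A$ \emph{splits} $X$ if $X\cap A$ and $X\setminus A$ both have positive measure. As $L^1(\K)$ is separable, there is a sequence $A_1,A_2,\dots$ of invariant sets that is dense among all invariant sets for the distance $\kappa(A\triangle A')$. Put $\pi=\sum_j3^{-j}\one_{A_j}$. The first claim is then immediate. By Fubini's theorem, the second follows once we show that every level set $X=\{\pi=t\}$ of positive measure is a strong component.

The value $\pi(x)$ determines which $A_j$ contain $x$. So no $A_j$ splits $X$, and by density no invariant set does. If $X=A\sqcup B$ and $\int_{A\times B}\Wv=0$, then $A\cup\{\pi>t\}$ is invariant by the first claim, so $A$ or $B$ is null. Thus $X$ is strongly connected. A set $Y$ with $\kappa(Y\cap X)>0$ and $\kappa(Y\setminus X)>0$ is split by some $A_j$, and hence is not strongly connected.
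\end{proof}

\begin{lem}\label{lem:positive}
Let $X=X_i$ be a contradictory component, let $m>0$, and let $\Gamma=\min\{\Wv[X],m\}$. Then $\sum_{k\ge2}\Gamma^k>0$ almost everywhere on $X^2$.
\end{lem}
\begin{proof}
Truncation does not affect strong connectivity. Partitioning $X$ by sign shows that $\int\Gamma>0$. So the set $B=\{y\in X:\int\Gamma(x,y)\,dx=0\}$ has $\kappa(X\setminus B)>0$, and it is null by strong connectivity. Fix $y\in X\setminus B$. As $B$ is null, $\int\Gamma^2(x,y)\,dx>0$. Hence the function $g=\sum_{k\ge2}\Gamma^k(\cdot,y)$ is positive on a subset of $X$ of positive measure. Put $A=\{x\in X:g(x)=0\}$. From $T_\Gamma g\le g$ we get $\int_{A\times(X\setminus A)}\Gamma=0$, so $A$ is null.
\end{proof}

\subsection{A weight function with positive drift}

The next lemma contains all the spectral information needed for part~\ref{unsat}. We truncate an eigenfunction and then repeatedly discard the types at which it no longer grows. Compactness guarantees that something remains.

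\begin{lem}\label{lem:drift}
Let $X\subseteq\K$ and $p\in[1,\infty)$. Suppose that $T=T_{\Wv[X]}$ is compact on $L^p(\K)$ and has spectral radius greater than $1$. Then there are $m\ge1$, $\beta\in(0,1)$, a set $Y\subseteq X$ of positive measure, and a function $h:\K\to[0,1]$ vanishing outside $Y$, such that the kernel $\Gamma=\min\{\Wv[X],m\}$ satisfies
\begin{equation}\label{eq:drift}
T_\Gamma h\ge h+3\beta\quad\text{on }Y.
\end{equation}
\end{lem}
\begin{proof}
Write the spectral radius as $1+3c$. Let $f$ be the absolute value of an eigenfunction given by~\ref{Riesz}, with $\|f\|_p=1$. Then $f$ vanishes outside $X$, and $Tf\ge(1+3c)f$.

The maps $u\mapsto\|(u-tf)^+\one_{f>0}\|_p$ on real $L^p$ are $1$-Lipschitz and tend to $0$ pointwise as $t\to\infty$. So they tend to $0$ uniformly on the relatively compact set $\{Td:d\ge0,\ \|d\|_p\le1\}$. Choose $t>c$ for which the map is at most $c/2$ on this set, and put $\tau=c/t<1$. Rescaling by $\tau$ gives
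\begin{equation}\label{eq:compact}
\|(Td-cf)^+\one_{f>0}\|_p\le c\tau/2\qquad\text{whenever $d\ge0$ and $\|d\|_p\le\tau$.}
\end{equation}

For $m\ge1$ and $\Gamma=\min\{\Wv[X],m\}$, define
\[
Y_0=\{1/m\le f\le m\},\qquad
Y_{k+1}=\{x\in Y_0:T_\Gamma(f\one_{Y_k})(x)\ge(1+c)f(x)\}.
\]
By induction these sets decrease. Put $d_k=f\one_{\K\setminus Y_k}$ and $g=Tf-T_\Gamma f\ge0$. By dominated convergence, we can fix $m$ so large that $\|d_0\|_p+\|g\|_p/c\le\tau/2$. Almost everywhere on $Y_0\setminus Y_{k+1}$,
\[
(1+3c)f\le Tf=g+T_\Gamma(f\one_{Y_k})+T_\Gamma d_k\le g+(1+c)f+Td_k,
\]
that is, $cf\le g+(Td_k-cf)$. Therefore, almost everywhere on $\K$,
\[
d_{k+1}\le d_0+\frac gc+\frac{(Td_k-cf)^+\one_{f>0}}c.
\]
By~\eqref{eq:compact} and induction, $\|d_k\|_p\le\tau$ for all $k$. So the set $Y=\bigcap_kY_k$ satisfies $\|f\one_{\K\setminus Y}\|_p\le\tau<\|f\|_p$ and has positive measure. Letting $k\to\infty$ in the definition of $Y_{k+1}$ gives $T_\Gamma(f\one_Y)\ge(1+c)f\ge f+c/m$ on $Y$. Take $h=f\one_Y/m$ and any $\beta\in(0,1)$ with $3\beta\le c/m^2$.
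\end{proof}

\section{Proof of Theorem~\ref{thm:main}\ref{sat}}

We reduce to the following statement.

\begin{prop}\label{prop:sub}
Let $V\in L^2(\K^2)$ be a symmetric kernel, and put $\Gamma=\overrightarrow V$ and $T=T_\Gamma$. Suppose that there are $C>0$ and $r\in(0,1)$ such that $\|T^k\|\le Cr^k$ on $L^2(\K)$ for all $k\ge0$. Then $\TwoSAT(n,V)$ is a.a.s.\ satisfiable.
\end{prop}

\subsection{Proposition~\ref{prop:sub} implies Theorem~\ref{thm:main}\ref{sat}}

Let $\phi\sim\TwoSAT(n,W)$ and $V=\sum_{i\in I^*}W[X_i]$. The clauses of $\phi$ whose two types lie in a common $X_i$ form a formula $\phi'\sim\TwoSAT(n,V)$.

Almost surely, the conclusions of Lemma~\ref{lem:order} hold for every pair of literals on distinct variables. Then $\pi$ is constant along each closed walk of $\D(\phi)$, so the types on the walk lie in one of the countably many level sets that are strong components. If the walk is contradictory, one of its types lies in $X\cap\neg X$, where $X$ is that level set. Since the types almost surely avoid any fixed nullset, almost surely every contradictory closed walk has all its types in some $X_i=\neg X_i$, and so belongs to $\D(\phi')$. It thus suffices to show that $V$ satisfies the hypothesis of Proposition~\ref{prop:sub}.

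On $L^2(\K)$, the operator $T_{\overrightarrow V}$ is the orthogonal sum of the operators $T_i=T_{\Wv[X_i]}$. As $p\ge2$, the Cauchy--Schwarz inequality gives $\|T_if\|_p\le\|W\|_p\|f\|_2$. So every $L^2$-eigenfunction of $T_i$ with a nonzero eigenvalue lies in $L^p$. By~\ref{Riesz} and~\ref{HSch}, it follows that $\rho_2(\Wv[X_i])\le\rho_p^*(W)$. Fix $r\in(\rho_p^*(W),1)$. Since $\sum_i\|T_i\|^2\le\|W\|_2^2$, all but finitely many $T_i$ have norm at most $r$. Applying~\ref{Gelfand} to the others, we get $C$ with $\sup_i\|T_i^k\|\le Cr^k$ for all $k$, as required.\qed

\subsection{Proof of Proposition~\ref{prop:sub}}

Fix $\eps>0$. Call a pair $(l,l')$ of literals on distinct variables \emph{heavy} if $\Gamma(l,l')>2\eps n$. The expected number of heavy pairs is at most
\[
4n^2\,\kappa^2(\Gamma>2\eps n)\le\eps^{-2}\int_{\Gamma>2\eps n}\Gamma(x,y)^2\,dx\,dy=o(1).
\]
So we need only count bicycles whose last arc is not heavy. Given the types, such an arc has probability at most $\eps$.

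Fix literals $u_1,\dots,u_a$ on distinct variables. Condition on their types and on the presence of the loop through them, and let $x$ be the type of $u_a$. The expected number of paths from $u_a$ through $j$ new variables is at most $T^j\one(x)$. For each of them there are at most $2(a+j)$ choices of the last arc. Since the clauses of a bicycle are distinct, the loop has a tail with a non-heavy last arc with conditional probability at most $\min\{1,\eps H_a(x)\}$, where
\[
H_a=\sum_{j\ge0}2(a+j)\,T^j\one.
\]
This series converges in $L^2$, so $H_a$ is finite almost everywhere. There are at most $(2n)^a$ choices of $u_1,\dots,u_a$, and each of the $a$ arcs of the loop brings a factor $1/(2n)$. By Proposition~\ref{prop:bicycle},
\begin{equation}\label{eq:first}
\limsup_{n\to\infty}\Prob[\TwoSAT(n,V)\text{ is unsatisfiable}]
\le\sum_{a\ge2}\int\Gamma^a(\neg x,x)\min\{1,\eps H_a(x)\}\,dx.
\end{equation}
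We have $\Gamma^a(\neg x,x)=\langle\Gamma(\neg x,\cdot),T^{a-2}\Gamma(\cdot,x)\rangle$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{a\ge2}\int\Gamma^a(\neg x,x)\,dx\le\sum_{a\ge2}Cr^{a-2}\|\Gamma\|_2^2<\infty.
\]
By dominated convergence, the right-hand side of~\eqref{eq:first} tends to $0$ as $\eps\to0$.\qed

\section{Proof of Theorem~\ref{thm:main}\ref{unsat}}

Fix a contradictory component $X=X_i$ with $\rho_p(\Wv[X])>1$. The operator $T_{\Wv[X]}=\one_XT_{\Wv}\one_X$ is compact, so Lemma~\ref{lem:drift} supplies $m,\beta,Y,h$ and $\Gamma$. As $X=\neg X$, the kernel $\Gamma$ is the implication kernel of $V=\min\{W[X],m\}\le W$. Deleting clauses preserves satisfiability, so it suffices to treat $\phi\sim\TwoSAT(n,V)$. Let $n$ be large. Given the types, an arc $l\to z$ between distinct variables then has probability
\[
q(l,z)=\frac{\Gamma(l,z)}{2n}\le\frac m{2n}.
\]

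Put $\eps=\min\{\beta/(2m),\kappa(Y)/3\}$ and $N=\lfloor\eps n\rfloor$. Call the last $N$ variables and their literals \emph{spare}, and all others \emph{main}. The \emph{main part} of $\phi$ consists of the types of the main variables and the clauses among them. All implicit constants below are uniform over the outcomes on which we condition.

\begin{prop}\label{prop:path}
W.o.p., the main part contains a directed path of at least $\beta N/4$ literals, all on distinct variables and with types in $X$.
\end{prop}

\begin{prop}\label{prop:join}
Fix $\delta>0$. Let $A$ be a set of main literals with types in $X$, chosen as a function of the main part. Then w.o.p.\ either $|A|<\delta n$, or $\D(\phi)$ contains a path from a literal of $A$ to a literal of $\neg A$.
\end{prop}

\subsection{Propositions~\ref{prop:path} and~\ref{prop:join} imply Theorem~\ref{thm:main}\ref{unsat}}

Put $\delta=\beta\eps/10$ and $s=\lceil\delta n\rceil$. W.o.p., Proposition~\ref{prop:path} gives a path $l_1\to\dots\to l_{2s}$ in the main part. Let
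\[
A=\{\neg l_1,\dots,\neg l_s\},\qquad A'=\{l_{s+1},\dots,l_{2s}\},
\]
and let both sets be empty if there is no such path. Their types lie in $X=\neg X$. By Proposition~\ref{prop:join}, w.o.p.\ there are paths from $A$ to $\neg A$ and from $A'$ to $\neg A'$. A satisfying assignment in which $l_s$ is false makes all of $A$ true, contradicting the first path. One in which $l_s$ is true makes all of $A'$ true, contradicting the second.\qed

\subsection{Proof of Proposition~\ref{prop:path}}

Expose the types of the main variables. W.o.p.\ they have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{many} At least $N$ positive main literals have types in $Y$.
\item\label{row} Every main literal $l$ with type in $Y$ satisfies $\sum_zq(l,z)h(z)\ge h(l)+2\beta$, where $z$ ranges over the main literals on other variables.
\end{enumerate}
Indeed, the count in~\ref{many} is binomial with mean at least $2\eps n$. Given the type of $l$, the sum in~\ref{row} consists of $n-N-1$ independent contributions, one for each other main variable. Each lies in $[0,m/n]$ and has mean $T_\Gamma h(l)/n$. By~\eqref{eq:drift}, the sum has mean at least $h(l)+3\beta-m(N+1)/n\ge h(l)+\frac52\beta-\frac mn$. Now apply~\ref{McD} and a union bound over $l$. From now on, fix types satisfying~\ref{many} and~\ref{row}.

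\paragraph{The search.}
We maintain a directed path $P$ and a set $F$ of finished literals, both initially empty. A variable is \emph{used} if it occurs in $P$ or $F$. A main literal is \emph{available} if its type is in $Y$ and its variable is unused. Repeat the following step until $|P|+|F|=N$.
\begin{itemize}
\item If $P$ is empty, start it at an available literal. One exists by~\ref{many}.
\item Otherwise, let $l$ be the last literal of $P$. If some available $z$ has not been tested from $l$, \emph{test} whether the arc $l\to z$ is present, and append $z$ to $P$ if it is. If there is no such $z$, move $l$ from $P$ to $F$.
\end{itemize}
Every test goes from a used variable to an unused one, and used variables stay used. So we never test both $l\to z$ and $\neg z\to\neg l$. Hence, given the past, each test succeeds with probability $q(l,z)$.

\paragraph{The length of the path.}
When the search stops, put
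\[
Z=\sum_{\text{successful tests }l\to z}h(z),\qquad
Q=\sum_{\text{all tests }l\to z}q(l,z)h(z).
\]
Each success adds a new literal to $P\cup F$, so
\[
Z\le|P|+\sum_{l\in F}h(l)\le N.
\]
From each $l\in F$ we have tested every main literal with type in $Y$, except for at most $2N$ literals on used variables. These exceptions contribute at most $mN/n\le\beta$ to the sum in~\ref{row}. Therefore $Q\ge\sum_{l\in F}(h(l)+\beta)$, and
\begin{equation}\label{eq:gap}
Q-Z\ge\beta|F|-|P|\ge\beta N-2|P|.
\end{equation}

It remains to see that $Z$ is not much smaller than $Q$. Put $\theta=\beta/4$, and let $\xi$ be the indicator of success of a test $l\to z$. By~\eqref{eq:exp} and $h\le1$,
\[
\E\big[e^{-\theta h(z)\xi}\mid\text{past}\big]
=1-q(l,z)\big(1-e^{-\theta h(z)}\big)
\le\exp\Big(-\frac{\theta\,q(l,z)h(z)}{1+\theta}\Big).
\]
Applying this to the successive tests, of which there are at most $4n^2$, gives $\E\exp\big(\frac{\theta}{1+\theta}Q-\theta Z\big)\le1$. By Markov's inequality, with probability at least $1-\exp(-\theta^2N/(1+\theta))$ we have
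\[
Q\le(1+\theta)Z+\theta N\le Z+\beta N/2.
\]
Together with~\eqref{eq:gap}, this gives $|P|\ge\beta N/4$.\qed

\subsection{Proof of Proposition~\ref{prop:join}}

By Lemma~\ref{lem:positive}, there is an integer $J\ge2$ for which the set
\[
B=\{(x,y)\in X^2:\Gamma^k(x,y)<1/J\text{ for all }2\le k\le J\}
\]
has measure at most $\delta^2/16$. The number of ordered pairs of main literals whose pair of types lies in $B$ has mean at most $\delta^2n^2/4+4n$. Changing the type of one variable changes this number by at most $8n$. By~\ref{McD}, it is w.o.p.\ at most $\delta^2n^2/2$.

Condition on a main part for which this bound holds and $|A|\ge\delta n$. At least $\delta^2n^2/2$ pairs of $A\times\neg A$ then have types in $X^2\setminus B$. So there is $k\in\{2,\dots,J\}$ such that
\begin{equation}\label{eq:start}
\frac1{n^2}\sum_{a\in A}\sum_{b\in\neg A}\Gamma^k(a,b)\ge\gamma:=\frac{\delta^2}{2J^2}.
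\end{equation}
We find a path of length $k$, one step at a time. Take disjoint sets $R_1,\dots,R_{k-1}$, each of $\lfloor N/J\rfloor$ positive spare literals. Put $S_0=A$. For $j=1,\dots,k-1$, expose the types in $R_j$ and the arcs from $S_{j-1}$ to $R_j$, and let $S_j\subseteq R_j$ be the set of literals that receive such an arc. Define
\[
\Phi_j=\frac1{n^2}\sum_{z\in S_j}\sum_{b\in\neg A}\Gamma^{k-j}(z,b).
\]
We claim that w.o.p.\ $\Phi_j\ge c^j\gamma$ for all $0\le j<k$, where $c=\eps/(8J(1+m))$.

For $j=0$ this is~\eqref{eq:start}. For $j\ge1$, condition on the earlier steps and suppose that $\Phi_{j-1}\ge c^{j-1}\gamma$. Put $t(y)=\sum_{a\in S_{j-1}}\Gamma(a,y)/(2n)\le m$. By~\eqref{eq:exp}, a literal of $R_j$ with type $y$ joins $S_j$ with probability at least $1-e^{-t(y)}\ge t(y)/(1+m)$. Thus
\[
\E\Phi_j\ge\frac{|R_j|}{n^2}\int\frac{t(y)}{1+m}\sum_{b\in\neg A}\Gamma^{k-j}(y,b)\,dy
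=\frac{|R_j|}{2n(1+m)}\,\Phi_{j-1}\ge2c^j\gamma.
\]
The literals of $R_j$ contribute to $\Phi_j$ independently, each at most $2m^J/n$. So~\ref{McD} gives $\Phi_j\ge c^j\gamma$ w.o.p., and the claim follows.

Finally, the possible arcs from $S_{k-1}$ to $\neg A$ correspond to distinct clauses. None of these has been exposed, because each contains the negation of a literal of $R_{k-1}$. Their probabilities sum to $n\Phi_{k-1}/2\ge c^J\gamma n/2$. So all of them are absent with probability at most $\exp(-c^J\gamma n/2)$, and any one of them completes a path from $A$ to $\neg A$.\qed

\section{Further remarks}

\subsection{The exponent in Theorem~\ref{thm:main}\ref{sat}}

Square integrability cannot be replaced by $W\in L^s$ for any $s<2$, even if the operator is compact. Let $\Lambda=[0,1]$ with Lebesgue measure. For every $j\ge30$ choose $j^5$ intervals of length $2^{-j}$, with all the intervals disjoint. For each such interval $L$ put $W=2^j/j$ on $(L\times\{+,-\})^2$, and put $W=0$ elsewhere. Then $\|W\|_s^s=\sum_jj^{5-s}2^{(s-2)j}$ is finite for all $s\in[1,2)$. The operator $T_{\Wv}$ is a direct sum of rank-one averaging operators multiplied by $1/j$. So it is compact on every $L^p$, and $\rho_p^*(W)=1/30$.

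Now take $n=2^j$ with $j\to\infty$. An interval of length $2^{-j}$ receives exactly two of the points $x_1,\dots,x_n$ with probability tending to $1/(2e)$, and these events are asymptotically pairwise independent. By Chebyshev's inequality, a.a.s.\ at least $j^5/10$ of our intervals do so. Each resulting pair of variables carries all four clauses with probability $(2j)^{-4}$, independently of the others. Hence the formula is satisfiable with probability at most $e^{-j/160}+o(1)=o(1)$.

\subsection{Kernels with $\rho^*(W)=1$}

Both parts of the proof need a strict inequality, to obtain the decay rate $r<1$ in one case and the drift $\beta>0$ in the other. They do not address the questions about the critical case and the scaling window raised in~\cite{HS}.

\end{document}
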